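# Periods satisfy the tautological system: a proof by Fubini's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian and Yau proved that the periods of complete intersections in a compact complex manifold satisfy a tautological system of differential equations. We derive the higher-order equations from Fubini's theorem and the chain rule in a single chart, and the first-order equations from a change of variables. The proof uses no principal bundles, meromorphic forms, tube cycles or residue theorem, and it applies unchanged to zero loci of sections of vector bundles. We also give short, independent proofs of their global residue formula and of the holonomicity criterion.

## 1. The theorem

Let $X$ be a compact connected complex manifold of dimension $n+s$, and $E$ a holomorphic vector bundle of rank $s$ on $X$. Let $W\subset H^0(X,E)$ be a linear subspace and put $V=W^*$. Let a complex Lie group $\hat G$ act holomorphically on $X$ and, by bundle maps, on $E$. It acts on sections by $g\sigma=g\circ\sigma\circ g^{-1}$, and we assume that it preserves $W$.

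**Periods.** Let $B\subset W$ be the open set of sections transverse to zero, and let $Y_\sigma=\{\sigma=0\}$. Fix $\tau\in H^0(X,\det E\otimes K_X)$.

In a local frame of $E$, the section $\sigma$ is a map to $\mathbb C^s$ and $\tau$ is a holomorphic $(n+s)$-form. Put
$$J_\sigma=d\sigma_1\wedge\dots\wedge d\sigma_s .$$
Where $J_\sigma\neq0$, we can locally write $\tau=J_\sigma\wedge(\tau/J_\sigma)$. The restriction of the $n$-form $\tau/J_\sigma$ to each level set of $\sigma$ is unique.

Along $Y_\sigma$, a change of frame multiplies $\tau$ and $J_\sigma$ by the same determinant. So for $\sigma\in B$ we obtain a global holomorphic form
$$R_\sigma(\tau)=(\tau/J_\sigma)|_{Y_\sigma}.$$
This is the adjunction map $\mathbf R_\sigma$ of [LY].

Over a small ball $S\subset B$ about a point $\sigma^0$, Ehresmann's theorem gives a smooth family of diffeomorphisms $f_\sigma:Y_{\sigma^0}\to Y_\sigma$ with $f_{\sigma^0}=\mathrm{id}$. The *period* attached to $\gamma\in H_n(Y_{\sigma^0},\mathbb Z)$ is
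$$\Pi_\tau(\sigma)=\int_{\gamma_\sigma}R_\sigma(\tau),\qquad \gamma_\sigma=(f_\sigma)_*\gamma .$$

**Operators.** For $\zeta\in W$ and a smooth function $u$ on an open subset of $W$, put
$$\partial_\zeta u(\sigma)=\frac{\partial}{\partial t}\Big|_{t=0}u(\sigma+t\zeta),$$
where $\partial/\partial t$ is the holomorphic (Wirtinger) derivative. Each $p\in\operatorname{Sym}W=\mathbb C[V]$ then defines a constant-coefficient operator $p(\partial)$. For $\xi\in\hat{\mathfrak g}$ and holomorphic $u$, put
$$Z_\xi u(\sigma)=\frac d{dt}\Big|_{t=0}u(e^{-t\xi}\sigma).$$

Let $\mathrm{ev}_x:W\to E_x$ be evaluation at $x$, and define the cone
$$\hat X=\bigcup_{x\in X}\mathrm{ev}_x^*(E_x^*)\subset V.$$
The map $\operatorname{Sym}W\to\operatorname{Sym}E_x$ induced by $\mathrm{ev}_x$ sends $p$ to $p_x=p\circ\mathrm{ev}_x^*$. Thus $p$ lies in the vanishing ideal $I(\hat X)$ exactly when $p_x=0$ for all $x$.

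> **Theorem 1.** The periods are holomorphic, and they satisfy
> $$p(\partial)\,\Pi_\tau=0\quad\text{for } p\in I(\hat X), \tag{a}$$
> $$Z_\xi\,\Pi_\tau=\Pi_{\xi\tau}\quad\text{for }\xi\in\hat{\mathfrak g}. \tag{b}$$

**The Lian–Yau case.** Take $E=L_1\oplus\dots\oplus L_s$ with $G$-equivariant line bundles $L_i$. Take $W=\bigoplus H^0(L_i)$ and $\hat G=G\times(\mathbb C^\times)^s$. Then $\hat X$ and $Z_\xi$ are those of [LY].

The torus acts on $V_i=H^0(L_i)^*$ by $t_i$. It therefore acts on $L_i$ by $t_i^{-1}$ and on $\tau$ by $(t_1\cdots t_s)^{-1}$. For its standard generators $\epsilon_i$, equation (b) reads $(Z_{\epsilon_i}+1)\Pi_\tau=0$. So (a) and (b) are precisely the enhanced tautological system of **[LY, Theorem 8.9]**.

Suppose also that $\frac d{dt}\big|_0(e^{t\xi})^*\tau=\lambda_0(\xi)\tau$ for $\xi\in\mathfrak g$, that is, $\xi\tau=-\lambda_0(\xi)\tau$. Then (b) becomes
$$(Z_\xi+\beta(\xi))\Pi_\tau=0,\qquad\beta=(\lambda_0;1,\dots,1),$$
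and we obtain **[LY, Theorem 8.8]**. (The sign in Theorem 8.8 corresponds to acting by pullback, as in its proof. The sign in Theorem 8.9 corresponds to the left action.)

Subsystems with base points [LY, Remark 8.10] are also covered: if $p_x=0$ off the base loci, then $p_x=0$ everywhere by continuity.

## 2. Previous work and what is new

The toric case goes back to Gelfand–Kapranov–Zelevinsky [GKZ] and Batyrev [Ba]. Lian–Song–Yau [LSY] treated partial flag varieties, and Lian–Yau [LY] proved the theorem for general complete intersections. Huang–Lian–Yau–Yu [HLYY] extended it to vector bundles by passing to a hypersurface in a projective bundle. The papers [BHLSY], [HLZ] and [GRSSW] use heavier tools to address the harder problem of finding all solutions.

The simplest proof I know follows the method of Leray [Le] and Griffiths [Gr]:

1. Write $R_\sigma(\tau)$ as the residue of a global meromorphic form.
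2. Build an iterated tube over $\gamma$ that serves for all nearby $\sigma$, and apply Leray's residue theorem to move the integral onto it.
3. Split $p$ into multihomogeneous parts and differentiate the meromorphic form.

In [LY], step 1 rests on the theory of Calabi–Yau principal bundles in §§2–4 and §§6–7, and step 2 is used without proof. Step 1 can be shortened by observing that $\tau/(\sigma_1\cdots\sigma_s)$ is already a meromorphic form on $X$. That shortcut still leaves step 2.

**The new proof needs neither step 1 nor step 2.** Its main point is Lemma 2: equation (a) still holds when the cycle is replaced by an *arbitrary smooth form*, closed or not. This stronger statement can be localized by a partition of unity, and in a chart it is a calculus exercise. All codimensions are treated at once. No splitting of $E$, base-point freeness or Calabi–Yau bundle is assumed.

The idea that a Radon transform satisfies constant-coefficient equations because it is a superposition of plane waves is classical. See John [J] and, in the complex setting, [GGV] and [HP]. The form $\tau/J_\sigma$ is the Gelfand–Leray form. My contribution is the use of these ideas to prove Theorem 1. Attributions and the comparison above are from memory, as I could not search the literature.

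## 3. Proof of Theorem 1

> **Lemma 2.** For any smooth $n$-form $\eta$ on $X$, the function
> $$P(\sigma)=\int_{Y_\sigma}R_\sigma(\tau)\wedge\eta$$
> is smooth on $B$, and $p(\partial)P=0$ for every $p\in I(\hat X)$.

*Proof.* Fix $\sigma^0\in B$. Near a point of $Y_{\sigma^0}$, trivialize $E$ and choose $y=(y_1,\dots,y_n)$ so that $(\sigma^0,y)$ are holomorphic coordinates. By the inverse function theorem, the map
$$(x,\sigma)\mapsto(\sigma(x),y(x),\sigma)$$
is an open embedding on a product neighbourhood $U\times S$.

Finitely many such sets $U$, together with $X\setminus Y_{\sigma^0}$, cover $X$. A form with compact support in $X\setminus Y_{\sigma^0}$ contributes nothing to $P$ near $\sigma^0$. By a partition of unity, we may therefore assume that $\eta$ has compact support in one $U$.

Now integrate over every level set of $\sigma$:
$$F(a,\sigma)=\int_{\{x\in U:\ \sigma(x)=a\}}(\tau/J_\sigma)\wedge\eta,\qquad (a,\sigma)\in\mathbb C^s\times S.$$
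In the coordinates $(a,y,\sigma)$, this is the $y$-integral of a smooth function whose support in $(a,y)$ is compact, locally uniformly in $\sigma$. So $F$ is smooth, and $P(\sigma)=F(0,\sigma)$.

Write $da=da_1\wedge\dots\wedge da_s$. The pullback of $d\bar a\wedge da$ by $\sigma$ is $\overline{J_\sigma}\wedge J_\sigma$. Hence, for every $\varphi\in C_c^\infty(\mathbb C^s)$, Fubini's theorem in the coordinates $(a,y)$ gives
$$\int_{\mathbb C^s}\varphi(a)\,F(a,\sigma)\;d\bar a\wedge da=\int_U\varphi(\sigma(x))\;\overline{J_\sigma}\wedge\tau\wedge\eta. \tag{1}$$

Apply $p(\partial)$ in the variable $\sigma$ under both integrals. This is allowed because the integrands are smooth and are supported in fixed compact sets. At each point $x$, the factor $\overline{J_\sigma}\wedge\tau\wedge\eta$ is antiholomorphic in $\sigma$, so it commutes with $p(\partial)$. For the other factor, the chain rule gives
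$$\partial_\zeta\big[\varphi(\sigma(x))\big]=(\partial_{\zeta(x)}\varphi)(\sigma(x)),$$
and therefore
$$p(\partial)\big[\varphi(\sigma(x))\big]=(p_x(\partial)\varphi)(\sigma(x))=0.$$

Thus $\int\varphi\cdot p(\partial)F\;d\bar a\wedge da=0$ for all $\varphi$, so $p(\partial)F=0$. Setting $a=0$ proves the lemma. ∎

**Proof of (a).** We show that each period is locally one of the functions $P$. By Poincaré duality, there is a closed $n$-form $\eta_0$ on $Y_{\sigma^0}$ such that
$$\int_\gamma\alpha=\int_{Y_{\sigma^0}}\alpha\wedge\eta_0$$
for all closed $n$-forms $\alpha$. Pull $\eta_0$ back by a smooth neighbourhood retraction and multiply by a cutoff function. This extends it to a smooth form $\eta$ on $X$ that is closed on a neighbourhood $N$ of $Y_{\sigma^0}$.

Shrink the ball $S$ so that $Y_\sigma\subset N$ for all $\sigma\in S$. Each $f_\sigma$ preserves orientation and is homotopic in $N$ to the inclusion, so $[f_\sigma^*\eta]=[\eta_0]$. The form $R_\sigma(\tau)$ is closed, being a holomorphic top form. Hence
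$$\Pi_\tau(\sigma)=\int_{Y_{\sigma^0}}f_\sigma^*R_\sigma(\tau)\wedge\eta_0=\int_{Y_\sigma}R_\sigma(\tau)\wedge\eta. \tag{2}$$
Lemma 2 now gives (a).

**Holomorphy.** This is standard, but it also follows quickly from (2). Let $\mu$ be a constant holomorphic volume form on $W$. On the total space of the family over $S$, the product $\mu\wedge R_\sigma(\tau)$ is a well-defined holomorphic top form. So $\mu\wedge R_\sigma(\tau)\wedge\eta$ is closed. Integration along compact oriented fibres without boundary preserves closedness, by Stokes' theorem. Thus $\Pi_\tau\,\mu$ is closed, which means $\bar\partial\Pi_\tau=0$.

**Proof of (b).** Computing $R$ in a local frame and in its translate by $g\in\hat G$ gives
$$g^*R_{g\sigma}(g\tau)=R_\sigma(\tau). \tag{3}$$
Let $g_t=e^{t\xi}$ for small real $t$. The maps $f_{g_t\sigma}^{-1}\circ g_t\circ f_\sigma$ form an isotopy starting at the identity, so $(g_t)_*\gamma_\sigma=\gamma_{g_t\sigma}$. Integrating (3) over $\gamma_\sigma$ gives
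$$\Pi_{g_t\tau}(g_t\sigma)=\Pi_\tau(\sigma).$$
Since $\Pi_\tau$ is linear in $\tau$, differentiating at $t=0$ gives $\Pi_{\xi\tau}-Z_\xi\Pi_\tau=0$. This completes the proof of Theorem 1. ∎

## 4. The global residue formula

The other principal result of [LY] is the residue formula of Theorems 6.6 and 7.2. We did not need it above, but it too has a direct proof.

Let $E=\bigoplus L_i$, $L=\bigotimes L_i$ and $\psi=\sigma_1\cdots\sigma_s\in H^0(L)$. The quotient $\tau/\psi$ is a meromorphic section of $(L\otimes K_X)\otimes L^{-1}=K_X$.

Let $\pi:M\to X$ be a holomorphic principal $H$-bundle, with right translations $r_h$. A character $\chi$ of $H$ defines a line bundle $L_\chi$, whose elements are classes $[m,z]$ with $[mh,z]=[m,\chi(h)z]$. A section $u$ of $L_\chi$ is represented by the function $u_M$ on $M$ defined by $u(\pi(m))=[m,u_M(m)]$.

A *CY structure* with character $\chi_M$ is a nowhere vanishing holomorphic top form $\omega$ on $M$ with $r_h^*\omega=\chi_M(h)\omega$. Let $x_1,\dots,x_q$ be the vector fields generated by a basis of $\mathfrak h$, and put
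$$\iota=\iota_{x_1}\cdots\iota_{x_q},\qquad \kappa=\chi_M\cdot\det\mathrm{Ad}.$$

> **Theorem 3.**
>
> 1. We have $R_\sigma(\tau)=\operatorname{Res}(\tau/\psi)$. The map $\tau\mapsto(R_\sigma(\tau))_{\sigma\in B}$ is equivariant. It is injective if $\bigcup_{\sigma\in B}Y_\sigma$ is dense.
> 2. CY structures with character $\chi_M$ correspond bijectively to isomorphisms $L_\kappa\cong K_X$.
> 3. Given such a structure $\omega$ and any identification $L_\kappa\cong K_X$, there is a constant $c\ne0$ such that, whenever $L=L_\chi$,
> $$\pi^*(\tau/\psi)=c\,\frac{\tau_M}{\psi_M}\,\iota\omega$$
> for all $\tau$ and all $\sigma\in B$. So the right side descends to $X$ and has residue $R_\sigma(\tau)$. For Calabi's form on $K_X^\times$, with the tautological identification, $c=1$.

*Proof.* (1) In a local frame near $Y_\sigma$,
$$\frac\tau\psi=\frac{d\sigma_1}{\sigma_1}\wedge\dots\wedge\frac{d\sigma_s}{\sigma_s}\wedge(\tau/J_\sigma).$$
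By definition, its Poincaré residue is $(\tau/J_\sigma)|_{Y_\sigma}$. Equivariance is equation (3). Finally, $R_\sigma(\tau)=0$ exactly when $\tau$ vanishes on $Y_\sigma$, which gives the injectivity statement.

(2) The fields $x_i$ form a frame of $\ker d\pi$, so $\iota$ is an isomorphism from $K_M$ onto $\pi^*K_X\subset\Omega_M^{n+s}$. Thus holomorphic top forms $\omega$ correspond bijectively to holomorphic maps $\theta:M\to K_X$ over $X$, through
$$(\iota\omega)_m=\pi^*\theta(m).$$
Pullback by $r_h$ acts on the fields $x_i$ by $\mathrm{Ad}(h)$, so $r_h^*(\iota\omega)=\det\mathrm{Ad}(h)\,\iota(r_h^*\omega)$. Hence $\omega$ is a CY structure with character $\chi_M$ exactly when $\theta$ is nowhere zero and $\theta(mh)=\kappa(h)\theta(m)$. This says that $[m,z]\mapsto z\,\theta(m)$ is an isomorphism $L_\kappa\to K_X$.

(3) Since $X$ is compact and connected, every isomorphism $L_\kappa\to K_X$ has the form $[m,z]\mapsto cz\,\theta(m)$ for a constant $c\neq0$. Put $e=[m,1]\in L_\chi$. At $\pi(m)$ we have
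$$\psi=\psi_M(m)\,e,\qquad \tau=c\,\tau_M(m)\,e\otimes\theta(m).$$
Dividing gives the formula.

On $K_X^\times$, write a point as $z\,dw$, where $dw=dw_1\wedge\dots\wedge dw_{n+s}$. Calabi's form $dz\wedge dw$ is the exterior derivative of the tautological form $z\,dw$, so it is global and $\operatorname{Aut}X$-invariant. Its contraction with the generator $z\,\partial/\partial z$ is $z\,dw$. Hence $\theta(m)=m$ and $c=1$. ∎

If $M$ is $G$-equivariant, then $G$ fixes the fields $x_i$. So in part 2, invariant structures correspond to equivariant isomorphisms. This gives the existence criterion [LY, Theorem 3.3] and the classification in Theorem 3.12 as corrected by the authors' erratum.

If $M=A^\times$ for a line bundle $A$, the bundles $L_\kappa$ are the powers of $A$. So $A^\times$ has a CY structure exactly when $K_X$ is a power of $A$, which is their rank-one classification.

## 5. Holonomicity

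Lian and Yau quote the following criterion from [LSY]. For completeness we include the standard argument, which is not new (compare Hotta [Ho] and Kapranov [Ka]). In their setting $\hat X$ is a closed algebraic cone.

> **Proposition 4.** If $\hat X$ has finitely many $\hat G$-orbits, then the system generated by the operators $p(\partial)$, $p\in I(\hat X)$, and $Z_\xi+\beta(\xi)$, $\xi\in\hat{\mathfrak g}$, is holonomic.

*Proof.* Write points of $T^*W=W\times V$ as $(\sigma,v)$. The ideal $I(\hat X)$ is homogeneous, and for homogeneous $p$ the symbol of $p(\partial)$ is $p(v)$. The first-order symbol of $Z_\xi+\beta(\xi)$ is $\langle\xi v,\sigma\rangle$. So the characteristic variety lies in
$$\Lambda=\{(\sigma,v):v\in\hat X,\ \sigma\perp\hat{\mathfrak g}v\}.$$
Over an orbit of dimension $r$, the set $\Lambda$ is a vector bundle of rank $\dim W-r$. There are finitely many orbits, so $\dim\Lambda\le\dim W$, and the system is holonomic. ∎

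In the Lian–Yau setting the hypothesis holds whenever $G$ has finitely many orbits on $X$, since each of them gives at most $2^s$ orbits in $\hat X$. This includes toric manifolds and homogeneous spaces.

## References

These are cited for credit and comparison. No proof above depends on them.

- [Ba] V. Batyrev, *Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori*, Duke Math. J. 69 (1993).
- [BHLSY] S. Bloch, A. Huang, B. Lian, V. Srinivas, S.-T. Yau, *On the holonomic rank problem*, J. Differential Geom. 97 (2014).
- [GGV] I. Gelfand, M. Graev, N. Vilenkin, *Generalized Functions*, Vol. 5, Academic Press, 1966.
- [GKZ] I. Gelfand, M. Kapranov, A. Zelevinsky, *Generalized Euler integrals and A-hypergeometric functions*, Adv. Math. 84 (1990).
- [Gr] P. Griffiths, *On the periods of certain rational integrals I, II*, Ann. of Math. 90 (1969).
- [GRSSW] P. Görlach, T. Reichelt, C. Sevenheck, A. Steiner, U. Walther, *Tautological systems, homogeneous spaces and the holonomic rank problem*, arXiv, 2022.
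- [HLYY] A. Huang, B. Lian, S.-T. Yau, C. Yu, *Period integrals of vector bundle sections and tautological systems*, Math. Res. Lett. 28 (2021).
- [HLZ] A. Huang, B. Lian, X. Zhu, *Period integrals and the Riemann–Hilbert correspondence*, J. Differential Geom. 104 (2016).
- [Ho] R. Hotta, *Equivariant D-modules*, arXiv, 1998.
- [HP] G. Henkin, P. Polyakov, *Residual $\bar\partial$-cohomology and the complex Radon transform on subvarieties of $\mathbb{CP}^n$*, Math. Ann. 354 (2012).
- [J] F. John, *The ultrahyperbolic differential equation with four independent variables*, Duke Math. J. 4 (1938).
- [Ka] M. Kapranov, *Hypergeometric functions on reductive groups*, in Integrable Systems and Algebraic Geometry, World Scientific, 1998.
- [Le] J. Leray, *Le calcul différentiel et intégral sur une variété analytique complexe*, Bull. Soc. Math. France 87 (1959).
- [LSY] B. Lian, R. Song, S.-T. Yau, *Period integrals and tautological systems*, J. Eur. Math. Soc. 15 (2013).
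- [LY] B. Lian, S.-T. Yau, *Period integrals of CY and general type complete intersections*, Invent. Math. 191 (2013), 35–89.
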